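\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{On the elimination of the imaginary components\\ of the effective couplings from the $Z$ asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The effective couplings of the $Z$ are complex, and analyses of the $e^+e^-$ asymmetries take their imaginary parts from a Standard Model calculation. It is shown that this can be avoided for the electron asymmetry parameter $\cA_e$. A closed formula gives $\cA_e$ in terms of five $\tau$-pair observables measured with unpolarized beams. The phases of the $Z$ couplings and the photon and $Z$ propagators cancel in it exactly, to all orders, and lepton universality is not used. Initial state radiation adds one incoherent photon term. Only the imaginary part of the axial photon form factor of the $\tau$ survives, so the absorptive correction taken from theory falls from $1.8\times10^{-3}$ to $8\times10^{-6}$. With ideal $\tau$ polarimetry the statistical error grows by 3 to 10\%. It is also shown that the longitudinal asymmetries at one energy admit no such formula, and that $\cA_e$ is the only function of the coupling ratios which the five observables determine.
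\end{abstract}

\section{Introduction}

The asymmetries measured at the $Z$ peak are quoted in terms of real effective couplings. Mart\'\i nez and Teubert \cite{MT} showed that the imaginary parts left out of this description matter: they change the leptonic left-right asymmetry by $1.9\times10^{-3}$. They included the leading linear terms in the fitting formulae, with values taken from the Standard Model, and reduced the discrepancy with the complete calculation to $2.4\times10^{-4}$. They also found that different prescriptions for the imaginary parts give different real couplings.

Taking the imaginary parts from theory has remained the rule. It was the practice at LEP and SLC \cite{BGP,LEP}. The present reference calculation, the pole expansion at next-to-next-to-leading order implemented in GRIFFIN \cite{GRIFFIN}, contains them as one-loop inputs. A recent assessment \cite{ESPPU} puts the theoretical error from subtracting the non-resonant terms at $3.0\times10^{-4}$ for the $\tau$ polarization and $1.4\times10^{-4}$ for $A_{LR}$. With one more order these would become $4\times10^{-5}$ and $2.9\times10^{-5}$. The statistical error projected for $\cA_e$ at FCC-ee is $0.7\times10^{-5}$ \cite{Snowmass}.

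It is known that the data contain information on the phases. Bernab\'eu and Rius \cite{BR} showed that the transverse-normal spin correlation of $\tau$ pairs is generated by absorptive parts and $\gamma$--$Z$ interference. The transverse correlations were studied further in \cite{BRP} and measured at LEP \cite{CTT}, and their relation to the phase of the vector coupling is discussed in \cite{TauSpinner}. The S-matrix approach \cite{SMATASY} describes an energy scan through complex residues. A reconstruction of the whole spin amplitude with polarized beams has been proposed in \cite{Tomo}. Our method of recovering unmeasured spin observables from quadratic identities is that of the ``complete experiments'' of hadron physics \cite{CT}. To our knowledge, none of these works removes the imaginary parts from the extraction of $\cA_e$.

Here we remove them, by an identity which is exact in the complex couplings. It therefore also removes their unknown higher-order corrections, and any contribution to them from light new particles.

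In section 2 we define the amplitudes and observables and show why the usual asymmetries are not enough. In section 3 we derive the new fitting formula and study its accuracy. In section 4 we find which real parameter the data define. Section 5 gives the conclusions.

\section{The asymmetries with complex couplings}

\subsection{Amplitudes}

As in \cite{MT}, we write the amplitude for $e^+e^-\to f\bar f$, $f\neq e$, as the sum of two dressed exchanges,
\begin{align}
s\,\mathcal M={}&\chi_\gamma\hat Q_e\hat Q_f\,[\gamma_\mu(1-\epsilon_e\gamma_5)]\otimes[\gamma^\mu(1-\epsilon_f\gamma_5)]\nonumber\\
&+\chi_Z\,[\gamma_\mu(g_V^e-g_A^e\gamma_5)]\otimes[\gamma^\mu(g_V^f-g_A^f\gamma_5)] .\label{amp}
\end{align}
The propagator factors $\chi$, the dressed charges $\hat Q$, the axial photon form factors $\epsilon$ and the couplings $g$ are all complex functions of $s$. Self-energy and vertex corrections preserve this form at any order, with the $\gamma$--$Z$ mixing placed in the $Z$ couplings (see eqs.~(8)--(10) of \cite{GRIFFIN}). Dipole terms are covered below. The expressions
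\[
\chi_\gamma=4\pi\alpha(s),\qquad \chi_Z=\frac{\sqrt2G_FM_Z^2\,s}{s-M_Z^2+is\Gamma_Z/M_Z}
\]
will be needed only for numerical values.

Our assumptions are the following, and the word ``exact'' refers to them.
\begin{itemize}
\item The electron is massless.
\item Boxes, final state radiation and initial-final interference are treated as separate corrections. The heavy boxes are real at one loop, and they change the asymmetries by $10^{-5}$ or less \cite{MT}.
\item Initial state radiation and the beam energy spread act as a convolution in the reduced energy. The weight is positive and common to all spin terms, but otherwise arbitrary. We denote the convolution by $\av{\cdots}$.
\end{itemize}

Let $h=+1$ and $h=-1$ label left-handed and right-handed electrons. Let $v_h$ and $a_h$ be the amplitudes for producing the pair with total helicity $\pm1$ through the vector and the axial current. With $\beta$ the velocity of $f$, define
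\[
B=\chi_\gamma\hat Q_e\hat Q_f,\qquad Z=\beta\chi_Zg_A^eg_A^f,\qquad r_e=\frac{g_V^e}{g_A^e},\qquad r_f=\frac{g_V^f}{\beta g_A^f}.
\]
Then
\begin{equation}
a_h=Z(r_e+h)+\beta\epsilon_fB(1+h\epsilon_e),\qquad v_h=Zr_f(r_e+h)+B(1+h\epsilon_e).\label{va}
\end{equation}
By the Gordon identities, a magnetic dipole of $f$ changes only $v_h$, and an electric dipole changes neither amplitude.

The parameter to be measured is
\begin{equation}
\cA_e=\frac{|g_L|^2-|g_R|^2}{|g_L|^2+|g_R|^2}=\frac{2\,\re r_e}{1+|r_e|^2},\qquad g_{L,R}=g_V^e\pm g_A^e .
\end{equation}

\subsection{Observables in $\tau$-pair production}

For each electron helicity we form the four numbers
\begin{equation}
n^h=\frac1\sigma\Big(\av{|a_h|^2+|v_h|^2},\ \av{|a_h|^2-|v_h|^2},\ 2\,\im\av{v_ha_h^*},\ 2\,\re\av{v_ha_h^*}\Big),\label{n}
\end{equation}
labelled $0,1,2,3$, where $\sigma=\sum_h\av{|a_h|^2+|v_h|^2}$. We set
\[
S=n^++n^-,\qquad D=n^+-n^-,\qquad\text{so that }S_0=1 .
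\]
With unpolarized beams, the production angle and the two $\tau$ spins give the five quantities
\[
D_0,\quad D_3,\quad S_1,\quad S_2,\quad S_3
\]
for any $\tau$ mass (see the appendix). They do not give $D_1$ and $D_2$ as moments of the helicity $\pm1$ states.

In the massless limit the five are familiar. The longitudinal asymmetries are
\[
A_{LR}=D_0,\qquad A_{FB}=\tfrac34D_3,\qquad A_{LR}^{FB}=\tfrac34S_3 .
\]
Without beam polarization, $-S_3$ is measured as the $\tau$ polarization and $-\frac34D_0$ as its forward-backward asymmetry. The transverse correlations $C_{TT}$ and $C_{TN}$ are $S_1$ and, up to a sign convention, $S_2$.

We also define the fraction of the rate due to pure photon exchange, $f_\gamma=2\av{|B|^2}/\sigma$.

\subsection{Limitation of the longitudinal asymmetries}

Consider a single energy, with $\epsilon_e=\epsilon_f=0$ and $r_e=r_f=r$. Put $\xi=B/Z$, $X=r^2+\xi$ and $\mathcal N=1+2|r|^2+|X|^2$. Equations (\ref{va}) and (\ref{n}) give $D_0=S_3$, $f_\gamma=|\xi|^2/\mathcal N$ and
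\begin{equation}
S_3+iS_2=\frac{2(r+Xr^*)}{\mathcal N},\qquad D_3+iD_2=\frac{2(X+|r|^2)}{\mathcal N},\qquad S_1=\frac{1-|X|^2}{\mathcal N}.\label{univ}
\end{equation}
All numbers in this paper are evaluations of closed formulae at the reference point
\begin{equation}
r=0.074-0.012\,i,\qquad \xi=0.001+0.077\,i ,\label{ref}
\end{equation}
where $\cA_e=0.147173$. Here $\im\xi$ follows from $\chi_\gamma/\chi_Z$ at $s=M_Z^2$, while $\im r$ and $\re\xi$ are rounded from the imaginary parts quoted in \cite{MT}.

The corrections of \cite{MT} can be read from (\ref{univ}). They are the term $\re\xi$ in $D_3$, and the term
\begin{equation}
2\,\im\xi\;\im r/\mathcal N=-1.8\times10^{-3}\label{old}
\end{equation}
in $D_0$ and $S_3$.

No combination of the longitudinal asymmetries at one energy is able to give $\cA_e$ without these terms. This remains true with universality and with $f_\gamma$ known. To see it, take the Jacobian of $(\cA_e,D_0,D_3,f_\gamma)$ with respect to $(\re r,\im r,\re\xi,\im\xi)$. At $r=0$, $\xi=iy$ it is triangular, with diagonal entries
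\[
2,\qquad \frac{2y}{1+y^2},\qquad \frac{2}{1+y^2},\qquad \frac{2y}{(1+y^2)^2}.
\]
Its determinant is thus a rational function which is not identically zero. Outside an algebraic hypersurface the four quantities are local coordinates, so $\cA_e$ can be varied while the three asymmetries and $f_\gamma$ stay fixed. Further observables are needed.

\section{Analysis without imaginary inputs}

\subsection{Exact fitting formula}

Photon exchange produces the pair through the vector current. We therefore consider the left-right asymmetry of the pairs produced through the axial current,
\begin{equation}
\cA=\frac{\av{|a_+|^2-|a_-|^2}}{\av{|a_+|^2+|a_-|^2}}=\frac{D_0+D_1}{1+S_1}.\label{A}
\end{equation}
If $\epsilon_f=0$, then $a_h=Z(r_e+h)$ and $\cA=\cA_e$, whatever $B$, $Z$, $r_f$, $\epsilon_e$ and the phase of $g_L/g_R$ may be. If $r_e$ depends on the energy, $\cA$ is the average of $\cA_e$ with weight $|a_+|^2+|a_-|^2$. The small effect of $\epsilon_f$ is given in section 3.5.

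It remains to find $D_1$ without polarizing the beams. Define
\begin{equation}
\eta_h=\frac1\sigma\left(\av{|v_h|^2}-\frac{|\av{v_ha_h^*}|^2}{\av{|a_h|^2}}\right),\qquad \eta=\eta_++\eta_-,\qquad\bar\eta=\eta_+-\eta_- .\label{eta}
\end{equation}
These vanish at a single energy and are discussed in section 3.2. The vector $m^h=n^h-\eta_h(1,-1,0,0)$ is light-like, because
\[
(m_0^h+m_1^h)(m_0^h-m_1^h)=\frac{4|\av{v_ha_h^*}|^2}{\sigma^2}=(m_2^h)^2+(m_3^h)^2 .
\]
Introduce the subtracted quantities
\[
S_0'=1-\eta,\qquad S_1'=S_1+\eta,\qquad D_0'=D_0-\bar\eta,\qquad D_1'=D_1+\bar\eta .
\]
The difference and the sum of the two light-cone conditions are
\begin{align}
S_1'D_1'+S_2D_2&=U,& U&\equiv S_0'D_0'-S_3D_3,\label{c1}\\
D_1'^2+D_2^2&=Y,& Y&\equiv S_0'^2+D_0'^2-R^2-S_3^2-D_3^2,\label{c2}
\end{align}
where $R^2=S_1'^2+S_2^2$. We assume $R\neq0$; at the peak $R\simeq0.98$. Given $\eta$ and $\bar\eta$, the quantities $U$, $Y$ and $R$ are measured, so the unknown pair $(D_1',D_2)$ lies on a known line and a known circle.

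Put $T=S_1'D_2-S_2D_1'$. Then $U^2+T^2=R^2Y$, and
\begin{equation}
D_1'=\frac{S_1'U-S_2T}{R^2},\qquad D_2=\frac{S_2U+S_1'T}{R^2}.\label{D12}
\end{equation}
Since $D_0+D_1=D_0'+D_1'$, substitution in (\ref{A}) gives our main result:
\begin{equation}
\boxed{\ \cA=\frac{1}{1+S_1}\left[D_0'+\frac{S_1'U-S_2T}{R^2}\right],\qquad T=\pm\sqrt{R^2Y-U^2}\ }\label{main}
\end{equation}
The upper sign applies around the $Z$ peak, as shown below. Nothing has been expanded, and $v_h$ and $a_h$ were arbitrary complex functions of the energy. At a single energy the right side contains only the five observables. It does not contain $\alpha(s)$, $M_Z$, $\Gamma_Z$ or the beam energy.

As a check, the point (\ref{ref}) gives the observables of table 1. From them one finds $U=0.14128$, $Y=0.04332$, $T=0.14648$ and $\cA=0.14717$, which is the value of $\cA_e$.

To compare with \cite{MT}, eliminate $D_1'$ between (\ref{A}) and (\ref{c1}), using $S_0'+S_1'=1+S_1$. In the massless limit and for $\bar\eta=0$ this gives
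\begin{equation}
A_{LR}=(C_{TT}+\eta)\,\cA+\frac{S_2D_2+\frac{16}{9}A_{FB}A_{LR}^{FB}}{1+C_{TT}} .\label{fit}
\end{equation}
The product $S_2D_2$ contains the correction (\ref{old}), which is now measured. The term in $A_{FB}$ accounts for the relative phase of the two exchanges and for the distance from the peak.

\subsection{The radiation term and the sign of the root}

In this subsection and the next we take $\epsilon_e=\epsilon_f=0$ and treat $r_e$ and $r_f$ as constants, as the fits of \cite{MT} do. The functions $B$ and $Z$ remain arbitrary.

Then $v_h=r_fa_h+B$. Adding a constant multiple of $a_h$ to $v_h$ does not change (\ref{eta}), and the factor $r_e+h$ cancels in it. Hence
\begin{equation}
\bar\eta=0,\qquad \eta=f_\gamma\left(1-\frac{|\av{BZ^*}|^2}{\av{|B|^2}\av{|Z|^2}}\right).\label{eta2}
\end{equation}
The bracket is unchanged when $B$ or $Z$ is multiplied by any complex constant. It depends on the radiator and on the shapes of the two propagators, but not on the $Z$ couplings or on a constant phase of $\alpha(s)$. Thus $\eta$ lies between $0$ and $f_\gamma$ and is part of the photonic corrections. Slopes of the couplings and the form factors $\epsilon$ can be included through (\ref{eta}), for which (\ref{main}) stays exact.

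Define now
\begin{equation}
\xi=\frac{\av{BZ^*}}{\av{|Z|^2}},\qquad z_h=\frac{\av{v_ha_h^*}}{\av{|a_h|^2}}=r_f+\frac{\xi}{r_e+h}.\label{z}
\end{equation}
In terms of these,
\begin{equation}
m^h=\frac{(1+S_1)(1+h\cA)}{4}\Big(1+|z_h|^2,\ 1-|z_h|^2,\ 2\,\im z_h,\ 2\,\re z_h\Big).\label{m}
\end{equation}
A collision with any radiator is therefore equivalent to a collision at one energy, with an averaged $\xi$, plus an incoherent photon term $\eta$.

To fix the sign of $T$, put $t_h=m_1^h+im_2^h$, which is a positive multiple of $(1+z_h)(1-z_h^*)$. One has $T=2\,\im(t_+t_-^*)$. Suppose $|z_\pm|\le\omega<1$. Then $\arg t_h=2\,\im\operatorname{artanh}z_h$ lies in $(-\pi/2,\pi/2)$, so $T$ has the sign of the imaginary part of
\[
\operatorname{artanh}z_+-\operatorname{artanh}z_-=\frac{2\xi}{1-r_e^2}\int_0^1\frac{d\lambda}{1-[z_-+\lambda(z_+-z_-)]^2}.
\]
The argument of the integrand, and hence of the integral, is at most $\arcsin\omega^2$ in absolute value. Therefore
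\begin{equation}
T>0\qquad\text{if}\qquad \arcsin\omega^2<\arg\frac{\xi}{1-r_e^2}<\pi-\arcsin\omega^2 .
\end{equation}
At the peak $\omega\simeq0.12$ and the argument is close to $\pi/2$. Only a phase larger than one radian could reverse the sign.

\subsection{Replacing $C_{TT}$ by the photon cross section}

An experiment may prefer not to rely on the absolute value of $C_{TT}$. Summing (\ref{m}) over $h$, with $K=1+S_1$, gives
\[
S_3+iS_2=K\sum_h\frac{1+h\cA}{2}\,z_h,\qquad 1-S_1-2\eta=K\sum_h\frac{1+h\cA}{2}\,|z_h|^2 .
\]
It follows that
\[
K(1-S_1-2\eta)-S_2^2-S_3^2=\frac{K^2}{4}(1-\cA^2)|z_+-z_-|^2=\frac{K^2|\xi|^2}{(1+|r_e|^2)^2},
\]
where we used $|1-r_e^2|^2=(1-\cA^2)(1+|r_e|^2)^2$. By (\ref{eta2}) and (\ref{z}), $f_\gamma-\eta=K|\xi|^2/[2(1+|r_e|^2)]$. We obtain the exact sum rule
\begin{equation}
1-S_1^2-S_2^2-S_3^2=2(1+S_1)\left[\eta+\frac{f_\gamma-\eta}{1+|r_e|^2}\right].\label{sum}
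\end{equation}

One can solve (\ref{sum}) for $S_1$ and insert the result in (\ref{main}). The new input $f_\gamma$ involves only the modulus of the photon amplitude. The factor $1/(1+|r_e|^2)$ may be replaced by its value for real couplings, $(1+\sqrt{1-\cA^2})/2$. This is an error of relative order $(\im r_e)^2$ in a small term, and it changes $\cA$ by $3\times10^{-7}$.

\subsection{Polarized beams and other flavours}

With a longitudinally polarized electron beam, $D_1$ is measured directly as the left-right difference of the transverse-transverse correlation. Equation (\ref{A}) is then a ratio of two linear moments. It holds for any radiator, and neither $\eta$ nor a choice of sign is needed.

The roles of the initial and final fermions can also be exchanged. Let $f$ be massless, with chirality $j=\pm1$, and let $\epsilon_e=\epsilon_f=0$. The helicity amplitudes are
\[
v_h+ja_h=Z(r_e+h)(r_f+j)+B,
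\]
which is symmetric under $(e,h)\leftrightarrow(f,j)$. All the results above then hold with $e\leftrightarrow f$, and (\ref{main}) gives $\cA_f$. The five observables become
\[
S_3=A_{LR},\qquad D_0=\tfrac43A_{LR}^{FB},\qquad D_3=\tfrac43A_{FB},
\]
together with the two azimuthal modulations $S_1$ and $S_2$ obtained with transversely polarized beams (see the appendix). No final state spin is measured, so this version applies to muons as well.

\subsection{Accuracy of the formula}

Within (\ref{amp}), the only difference between $\cA$ and $\cA_e$ comes from $\epsilon_f$. At a single energy, (\ref{va}) shows that $\cA$ is exactly $\cA_e$ with $r_e$ replaced by $(r_e+\beta\epsilon_f\xi)/(1+\beta\epsilon_e\epsilon_f\xi)$. To first order in $\epsilon$, with or without radiation,
\begin{equation}
\cA-\cA_e=\frac{2\beta\,\re[(1-r_e^{*2})\,\epsilon_f\,\xi]}{(1+|r_e|^2)^2}\simeq1.97\,(\re\epsilon_f\,\re\xi-\im\epsilon_f\,\im\xi).
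\end{equation}
The first term vanishes at the peak in lowest order. It is a real correction, to be combined with the heavy boxes. In the second term, at one loop and $s=M_Z^2$ (see the appendix),
\begin{equation}
\im\epsilon_\tau=\frac{\sqrt2G_FM_Z^2\,g_Vg_A}{8\pi}\,(8\ln2-5)=5.5\times10^{-5}.\label{eps}
\end{equation}
It shifts $\cA$ by $-8.4\times10^{-6}$, or the effective mixing angle by $1.1\times10^{-6}$. This is about 200 times smaller than (\ref{old}).

Ref.~\cite{ESPPU} estimates a missing electroweak order by a factor of about $0.13$. By that rule the uncalculated two-loop part of (\ref{eps}) would affect $\cA$ at the level of $10^{-6}$. This is an estimate and not a bound. The errors of \cite{ESPPU} quoted in the introduction also cover the boxes, which we do not remove.

We turn to the statistical cost. Differentiating (\ref{c1}) and (\ref{c2}) at $\eta=\bar\eta=0$ gives
\begin{align*}
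T\,dD_1={}&D_2\,(dD_0-D_1dS_1-D_2dS_2-D_3dS_3-S_3dD_3)\\
&-S_2\,(D_0dD_0-S_1dS_1-S_2dS_2-S_3dS_3-D_3dD_3),
\end{align*}
with $D_1=0.14639$ and $D_2=0.14794$ at the reference point. Together with (\ref{A}) and (\ref{sum}), this gives the derivatives in table 1.

\begin{table}[htb]
\centering
\begin{tabular}{|c|r|c|r|r|}
\hline
$x$ & value & $\sqrt N\,\delta x$ & $\partial\cA/\partial x$, $S_1$ measured & $\partial\cA/\partial x$, $S_1$ from (\ref{sum})\\
\hline
$D_0$ & $0.144681$ & 1.70 & $1.023$ & $1.022$\\
$D_3$ & $0.023506$ & 1.25 & $-0.075$ & $-0.075$\\
$S_1$ & $0.977740$ & 3.33 & $-0.191$ & not used\\
$S_2$ & $-0.012503$ & 3.47 & $-0.075$ & $-0.077$\\
$S_3$ & $0.144681$ & 1.36 & $-0.018$ & $0.010$\\
\hline
\end{tabular}
\caption{\footnotesize The five observables at the point (\ref{ref}), their statistical errors for $N$ events, and the sensitivity of $\cA$ to each. The errors assume massless $\tau$ leptons, full acceptance and ideal polarimeters on both sides.}
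\end{table}

With the covariance matrix (\ref{cov}) of the appendix, we find for large $N$
\begin{equation}
\sqrt N\,\delta\cA=1.88\quad(S_1\text{ measured}),\qquad \sqrt N\,\delta\cA=1.75\quad(S_1\text{ from (\ref{sum})}).
\end{equation}
A conventional analysis of the same events measures $D_0$ with $\sqrt N\,\delta D_0=1.70$. The cost is therefore 10\% in the first case and 3\% in the second. The reason it is small is that the poorly measured $S_2$ enters with a coefficient close to $\im\xi$.

The remaining inputs enter weakly. In the first case $\partial\cA/\partial\eta=-0.23$. In the second, a relative error of $4\times10^{-4}$ on $f_\gamma$ changes $\cA$ by less than $10^{-6}$.

\section{Definition of the measured parameter}

Three definitions of a real coupling were compared in \cite{MT}: the moduli of $g_V$ and $g_A$, their real parts, and the values built from the real parts of $\rho$ and $\sin^2\theta_{\rm eff}$. For the coupling ratio they give $|r_e|$, $\re g_V/\re g_A$ and $\re r_e$. We now ask which functions of $r_e$ and $r_f$ the data determine when $\xi$ is unknown. We work at a single energy with $\epsilon_e=\epsilon_f=0$.

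By (\ref{m}), the observables depend only on $\cA_e$, $z_+$ and $z_-$. Inverting (\ref{z}) gives
\begin{equation}
\xi=\tfrac12(1-r_e^2)(z_+-z_-),\qquad r_f=\tfrac12\left[z_++z_-+r_e(z_+-z_-)\right].\label{inv}
\end{equation}
Move $r_e$ along a curve of constant $\cA_e$, and let $\xi$ and $r_f$ follow (\ref{inv}) with $z_\pm$ fixed. No observable changes. A step $\delta r_e$ along the curve is accompanied by $\delta r_f=\xi\,\delta r_e/(1-r_e^2)$.

Let $F(r_e,r_f)$ be a smooth real function which is determined by the observables for all $\xi$ in an open set. Its variation under this step must vanish. The variation is an affine function of $\re\xi$ and $\im\xi$, so its constant and linear parts vanish separately. The linear part says that $F$ does not depend on $r_f$. The constant part says that $F$ is constant along the curves. Hence $F$ is locally a function of $\cA_e$, and by section 3 every such function is determined.

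None of the three definitions is of this kind. The mixing angle which can be quoted without a prescription for the imaginary parts is
\begin{equation}
\bar s^2=\frac{|g_R|}{2(|g_L|+|g_R|)},\qquad \cA_e=\frac{2(1-4\bar s^2)}{1+(1-4\bar s^2)^2}.
\end{equation}
Asymmetry parameters built from complex couplings are not new \cite{BGP}. What we add is that this choice is the only one the data allow. It differs from the usual $\sin^2\theta_{\rm eff}=(1-\re r_e)/4$ by
\[
\bar s^2-\sin^2\theta_{\rm eff}=\frac{\re r_e\,(\im r_e)^2}{4\,[1-(\re r_e)^2]}+O\big((\im r_e)^4\big)=2.7\times10^{-6}.
\]

If lepton universality is assumed, the complex coupling ratio itself is measured. Equations (\ref{D12}) and (\ref{m}) give $z_\pm$, and (\ref{inv}) with $r_e=\beta r_\tau=r$ then gives
\begin{equation}
z_h=\frac{S_3+hD_3+i(S_2+hD_2)}{(1+S_1)(1+h\cA)},\qquad r=\frac{z_++z_-}{2/\beta-z_++z_-}.
\end{equation}
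This yields the usual $\sin^2\theta_{\rm eff}$, together with its imaginary part and with $\xi$.

\section{Conclusions}

The imaginary parts of the $Z$ couplings and of the photon vacuum polarization need not be taken from the Standard Model in order to measure $\cA_e$. Equation (\ref{main}) eliminates them to all orders, using unpolarized beams and keeping the $\tau$ mass. The absorptive correction left in (\ref{amp}) is $8\times10^{-6}$, against $1.8\times10^{-3}$ in the usual analysis. Transverse spin information is necessary for this at a single energy, and the parameter obtained is unique.

The method does not improve a measurement of $A_{FB}$ alone. Boxes, final state radiation and departures from the convolution form of initial state radiation still have to be corrected for. The statistical errors refer to ideal events in which both $\tau$ spins are analysed, and we have not studied detector effects.

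\section*{Appendix: Spin distributions and the axial photon form factor}

\subsection*{Spin-dependent distribution}

Quantize both spins along the $\tau^-$ direction $z$, take $x$ in the scattering plane, and put $c=\cos\theta$. The angular functions are $d^1_{1,\pm1}=(1\pm c)/2$. The component of the final state with total helicity $\pm1$ is then proportional to
\begin{equation}
(1+hc)(v_h+a_h)\,|{\downarrow\downarrow}\rangle+(1-hc)(v_h-a_h)\,|{\uparrow\uparrow}\rangle .\label{state}
\end{equation}
The relative phase is that of the vector current. It reproduces the massless QED correlations $C_{xx}=-C_{yy}=(1-c^2)/(1+c^2)$.

We have $\av{|v_h\pm a_h|^2}=\sigma(n_0^h\pm n_3^h)$ and $\av{(v_h+a_h)(v_h-a_h)^*}=-\sigma(n_1^h+in_2^h)$. Summing over $h$, the expectation values of four spin operators are, with a common factor,
\begin{align*}
\tfrac12(1+\sigma_z\otimes\sigma_z):&\quad 1+c^2+2cD_3,\\
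-\tfrac12(\sigma_z\otimes1+1\otimes\sigma_z):&\quad (1+c^2)S_3+2cD_0,\\
-\tfrac12(\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y):&\quad (1-c^2)S_1,\\
-\tfrac12(\sigma_x\otimes\sigma_y+\sigma_y\otimes\sigma_x):&\quad (1-c^2)S_2 .
\end{align*}
These Hermitian operators annihilate the states of zero total helicity. The five observables are therefore obtained in this way for any $\tau$ mass.

Let $p$ and $q$ be the unit polarimeter vectors of the two decays, which enter through $(1+p\cdot\sigma)\otimes(1+q\cdot\sigma)$ \cite{Tsai}. In the massless limit the normalized distribution is
\begin{align}
W=\tfrac38\Big\{&(1+c^2+2cD_3)(1+p_zq_z)-[(1+c^2)S_3+2cD_0](p_z+q_z)\nonumber\\
&-(1-c^2)\left[S_1(p_xq_x-p_yq_y)+S_2(p_xq_y+p_yq_x)\right]\Big\}.\label{W}
\end{align}

For the exchanged version of section 3.4, the rate is the overlap of the beam state with a vector of the form (\ref{state}), with $h\leftrightarrow j$ and conjugated amplitudes. It is again given by (\ref{W}), with the sign of $S_2$ reversed. Now $p$ and $q$ are the beam polarizations and $z$ is the electron direction.

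\subsection*{Covariance of the moments}

Following the idea of optimal variables \cite{DDLR}, define
\[
k=\frac{2c}{1+c^2},\qquad\Omega=-\frac{p_z+q_z}{1+p_zq_z},\qquad\varrho=\sqrt{(1-k^2)(1-\Omega^2)},
\]
and let $\psi$ be the sum of the azimuths of $p$ and $q$. With $W_0=\frac38(1+c^2)(1+p_zq_z)$, equation (\ref{W}) reads $W=W_0(1+\sum_ix_iw_i)$, where
\[
x=(D_3,S_3,D_0,S_1,S_2),\qquad w=(k,\ \Omega,\ k\Omega,\ -\varrho\cos\psi,\ -\varrho\sin\psi).
\]
By their parities the $w_i$ have zero mean and are orthogonal in the weight $W_0$. Their mean squares are
\[
\nu=\Big(\kappa_1,\ \kappa_2,\ \kappa_1\kappa_2,\ \tfrac12(1-\kappa_1)(1-\kappa_2),\ \tfrac12(1-\kappa_1)(1-\kappa_2)\Big),
\]
with
\[
\kappa_1=\frac32\int_{-1}^1\frac{c^2\,dc}{1+c^2}=3-\frac{3\pi}4,\qquad
\kappa_2=1-\sum_{l\ge0}\Big(\frac1{2l+1}-\frac1{2l+3}\Big)^2=3-\frac{\pi^2}4 .
\]
The series comes from expanding $1/(1+p_zq_z)$ in the mean of $1-\Omega^2$.

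The sample mean of $w_i/\nu_i$ is an unbiased estimator of $x_i$. The only triple product of the $w_i$ with non-zero mean is that of $k$, $\Omega$ and $k\Omega$. Hence, exactly,
\begin{equation}
N\,\mathrm{Cov}(x_i,x_j)=\frac{\delta_{ij}}{\nu_i}-x_ix_j+E_{ij}.\label{cov}
\end{equation}
The symmetric matrix $E$ has the entries $E_{D_3S_3}=D_0$, $E_{D_3D_0}=S_3/\kappa_1$ and $E_{S_3D_0}=D_3/\kappa_2$, and is otherwise zero.

\subsection*{Imaginary part of the axial photon form factor}

This is a known one-loop result \cite{Hollik}, which we rederive for massless leptons. Near the $Z$ peak the $WW$ cut is closed, and neutrinos do not couple to the photon. The only parity-violating cut of the irreducible vertex is thus rescattering by $t$-channel $Z$ exchange.

For chirality $j$ the rescattering amplitude is $G_j\,s(1+c)/(M_Z^2-t)$, with $G_j=\sqrt2G_FM_Z^2(g_V+jg_A)^2$. By unitarity, the phase of the vertex is the $J=1$ projection of this amplitude. At $s=M_Z^2$,
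\[
\delta_j=\frac{G_j}{32\pi}\int_{-1}^1\frac{(1+c)^2}{3-c}\,dc=\frac{G_j}{16\pi}(8\ln2-5).
\]
The vertex is proportional to $1+j\epsilon$, so $\im\epsilon=(\delta_+-\delta_-)/2$. This is (\ref{eps}).

\end{document}
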